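\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title[Dihedral angles of Delaunay triangulations]{An elementary proof
of Rivin's theorem on the dihedral angles of Delaunay triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivin characterized the dihedral angles of Delaunay triangulations of
singular similarity surfaces by linear inequalities. We give a short
proof of this theorem in its full generality: the surface may have
boundary, the triangulation need not be simplicial, the dilatational
holonomy is arbitrary, and dihedral angles equal to $\pi$ are allowed.

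The tools are compactness, the law of sines, and two counting
arguments. No use is made of linear programming, network flows,
hyperbolic volume, differential calculus, or any theorem of Brouwer
type.
\end{abstract}

\maketitle

\section*{Introduction}

A convex ideal polyhedron in $\mathbf{H}^3$ is determined by its
dihedral angles, and the angles that occur are described by linear
equations and inequalities. Both facts are due to Rivin
\cite{rvol,steiner}. When one vertex is sent to infinity, the
polyhedron becomes a Delaunay tessellation of a convex polygon, and the
question of which angles occur then makes sense for any surface glued
from Euclidean triangles. The main theorem of \cite{rivin} (Theorem 3.1
of the arXiv version, and Theorem \ref{main} below) answers it. Numbers
in $(0,\pi]$ attached to the edges of a triangulation are the dihedral
angles of a similarity structure, with any prescribed dilatational
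holonomy, exactly when they add up to $\pi$ per face, and the edges of
every nonempty proper set of faces carry more than $\pi$ per face of
that set. For Euclidean structures on closed surfaces this was proved
independently by Bowditch \cite{bowditch} and Veech \cite{veech}.

Rivin's proof combines two existence theorems. First, linear
programming duality, or the Max Flow--Min Cut theorem, provides
triangles with the right dihedral angles but uncontrolled holonomy.
Then the main result of \cite{rvol} corrects the holonomy by maximizing
hyperbolic volume, which involves the concavity of the volume and its
behaviour at degenerate triangles. Bobenko and Springborn \cite{bs}
take the circumradii as unknowns, but they too have two stages: a
feasible flow theorem, and the minimization of a convex functional
built from dilogarithms. Guo \cite{guo} reproved their theorem by the
continuity method of Thurston \cite{thurston} and Marden and Rodin
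\cite{mr}, a method which rests on injectivity, an analysis of
degenerations, and invariance of domain. Ge, Hua and Zhou \cite{ghz}
use a combinatorial Ricci flow. The theorem of \cite{bs} is in some
ways more general than Rivin's, but it is stated for trivial
dilatational holonomy and for angles less than $\pi$.

Our argument is closest to Perron's method for circle packings
\cite{stephenson}, and to the iterative construction of orthogonal
circle patterns given by Felsner and Rote \cite{fr}. Li, Hu, Qi and Sun
\cite{lhqs} recently applied Perron's method to spherical patterns with
angles at most $\pi/2$, and they point out that it can be used in the
hyperbolic and Euclidean cases as well. We borrow three ideas from the
circle pattern literature, all going back to \cite{thurston}: angles
are computed from radii (our formula is a perturbation of the one in
\cite{bs}), a circle whose angle sum is too large is enlarged, and a
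set of vanishing circles is ruled out by counting angles. Our Lemma
\ref{key} is also modelled on the existence of market equilibria for
gross substitutes, which is known not to require a fixed point theorem
\cite{kuga}; the radii play the part of prices. The slack $\epsilon$ in
its proof is a device familiar from auction algorithms
\cite{bertsekas}.

The simplification, which we have not found in the literature, comes
from allowing radii to be zero throughout, and perturbing the angle
formula so that it is continuous there. One can then grow the radii
from zero until their sum is $1$. Nothing has to be estimated, and no
starting configuration, strict monotonicity, or uniqueness theorem is
needed. The inequalities are used once, afterwards, on the set of faces
whose radius is still zero. The same perturbation takes care of
dihedral angles equal to $\pi$, and the holonomy only contributes
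constant weights.

The paper is arranged as follows. Section \ref{background} fixes the
terminology. Section \ref{necessary} states the conditions on the
dihedral angles and checks that they are necessary. Section
\ref{sufficient} proves that they are sufficient. None of the results
cited above is used in the proofs.

\section{Background}
\label{background}

\subsection{Triangulations}
Let $S$ be a compact connected oriented surface, possibly with
boundary, and let $T$ be a \emph{semi-simplicial} triangulation of $S$.
This means that $S$ is obtained from finitely many triangles by gluing
some of their sides in pairs; two sides of the same triangle may be
glued to each other. We write $V$, $E$, $F$ for the sets of vertices,
edges and faces of $T$.

By a \emph{side} we always mean one of the $3|F|$ sides before gluing.
A side $s$ belongs to a face $t(s)$ and lies on an edge $e(s)$. A
boundary edge has one side. An interior edge has two, which we call
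\emph{interior} sides and denote by $s$ and $\bar s$. The \emph{dual
graph} has a vertex for each face, and an edge joining $t(s)$ to
$t(\bar s)$ for each interior edge of $T$. It is connected, and it is a
deformation retract of $S\setminus V$.

\subsection{Similarity structures}
Give each face the shape of a nondegenerate Euclidean triangle, and
perform the gluings by orientation-preserving similarities. The result
is a \emph{similarity structure} on $S$, possibly singular at $V$, in
which $T$ is a geodesic triangulation. Let $\ell_s$ be the length of
the side $s$ in its own triangle. To develop the structure across $s$,
one scales the next triangle by $\ell_s/\ell_{\bar s}$ relative to the
current one. So if a closed path $\gamma$ in the dual graph leaves its
successive faces through the sides $s_1,\dots,s_k$, its
\emph{dilatational holonomy} is
\begin{equation}
\label{hol}
\sum_{j=1}^k \log\frac{\ell_{s_j}}{\ell_{\bar s_j}}.
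\end{equation}
This defines a homomorphism $\pi_1(S\setminus V)\to\mathbf{R}$, which
we call simply the \emph{holonomy}. Structures with zero holonomy are
the singular Euclidean structures, taken up to scale.

\begin{definition}[as in \cite{rivin}]
The \emph{dihedral angle} at an edge is the sum of the angles opposite
its one or two sides. The triangulation is \emph{Delaunay} if no
interior edge has dihedral angle greater than $\pi$.
\end{definition}

A prescribed holonomy can be imposed one edge at a time.

\begin{observation}
\label{weights}
For every homomorphism $H:\pi_1(S\setminus V)\to\mathbf{R}$ there are
weights $w_s>0$ on the interior sides with the following property: if
$w_s\ell_s=w_{\bar s}\ell_{\bar s}$ for all interior $s$, then the
holonomy is $H$.
\end{observation}

\begin{proof}
Choose a spanning tree of the dual graph, and put $w_s=w_{\bar s}=1$ on
its edges. On each remaining interior edge choose a side $s$, and let
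$\gamma_s$ be the based loop which crosses from $s$ to $\bar s$ and
otherwise stays in the tree. Put $w_s=1$ and
$w_{\bar s}=\exp H(\gamma_s)$. If the lengths satisfy the stated
equations, then \eqref{hol} takes the value $H(\gamma_s)$ on
$\gamma_s$. These loops generate the fundamental group.
\end{proof}

\section{Necessary conditions}
\label{necessary}

For a set $A\subseteq F$, let $E(A)$ be the set of edges of the faces
in $A$. Rivin's conditions on a function $\Delta:E\to\mathbf{R}$ are
the following.

\begin{condition}
\label{pos}
$\Delta(e)>0$ for every $e\in E$.
\end{condition}

\begin{condition}
\label{hall}
$\sum_{e\in E}\Delta(e)=\pi|F|$, and
\[
\sum_{e\in E(A)}\Delta(e)>\pi|A|
\qquad\text{whenever }\emptyset\ne A\subsetneq F.
\]
\end{condition}

\begin{definition}
A \emph{splitting} of $\Delta$ assigns a number $\alpha_s\ge0$ to each
side, in such a way that the numbers on the sides of any edge $e$ add
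up to $\Delta(e)$. The \emph{angle sum} of a face $t$ is
$\sigma_t=\sum_{t(s)=t}\alpha_s$.
\end{definition}

We think of $\alpha_s$ as the angle opposite $s$. Let $B(A)$ be the set
of interior sides $s$ with $t(s)\notin A$ and $t(\bar s)\in A$. A side
lies on an edge of $E(A)$ exactly when it belongs either to a face in
$A$ or to $B(A)$. Hence every splitting satisfies
\begin{equation}
\label{count}
\sum_{e\in E(A)}\Delta(e)=\sum_{t\in A}\sigma_t+\sum_{s\in B(A)}\alpha_s.
\end{equation}

\begin{lemma}
\label{nec}
If $\Delta$ has a splitting with all $\alpha_s>0$ and all
$\sigma_t=\pi$, then Conditions \ref{pos} and \ref{hall} hold. In
particular, they hold for the dihedral angles of any similarity
structure.
\end{lemma}

\begin{proof}
Condition \ref{pos} is clear. The set $B(F)$ is empty, while $B(A)$ is
nonempty for $\emptyset\ne A\subsetneq F$ because the dual graph is
connected. So \eqref{count} gives Condition \ref{hall}.
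\end{proof}

\section{Sufficiency of the conditions}
\label{sufficient}

\begin{theorem}[Rivin]
\label{main}
Let $S$ and $T$ be as in Section \ref{background}. Given
$\Delta:E\to(0,\pi]$ and a homomorphism
$H:\pi_1(S\setminus V)\to\mathbf{R}$, the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ has a similarity structure with holonomy $H$ in which
$T$ is a Delaunay triangulation with dihedral angles $\Delta$.
\item[(ii)] $\Delta$ satisfies Conditions \ref{pos} and \ref{hall}.
\end{enumerate}
\end{theorem}

Lemma \ref{nec} shows that (i) implies (ii), so assume (ii). By
\eqref{count} with $A=F$, every splitting of $\Delta$ has
\begin{equation}
\label{total}
\sum_{t\in F}\sigma_t=\pi|F|.
\end{equation}
Fix weights $w_s$ for $H$ as in Observation \ref{weights}. Our unknowns
are numbers $r_t\ge0$, one for each face, which will become the
circumradii. Write $\Delta_s=\Delta(e(s))$, and for each interior side
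put
\[
\rho_s=w_s\,r_{t(s)},\qquad z_s=\rho_s+\rho_{\bar s}\,\ee^{i\Delta_s}.
\]
(To see where $z_s$ comes from, take two adjacent triangles with
circumradii $\rho_s$, $\rho_{\bar s}$ and dihedral angle
$\Delta_s<\pi$. Their circumcentres can be placed at $0$ and $z_s$,
with a common vertex at $\rho_s$, and the angle opposite $s$ is then
$\arg z_s$. The proof does not depend on this picture.)

We first find a solution which may be degenerate.

\begin{lemma}
\label{key}
There are numbers $r_t\ge0$ with $\sum_t r_t=1$, and a splitting
$\alpha$ of $\Delta$, such that
\begin{enumerate}
\item[(a)] $\sigma_t\ge\pi$ whenever $r_t>0$;
\item[(b)] $z_s=|z_s|\,\ee^{i\alpha_s}$ for every interior side $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. For $r\in[0,\infty)^F$, put $\alpha_s(r)=\Delta_s$ on
boundary sides, and on interior sides put
\begin{equation}
\label{angle}
\alpha_s(r)=\arg\bigl(\rho_s+\rho_{\bar s}\,\ee^{i\Delta_s}
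+\epsilon\,\ee^{i\Delta_s/2}\bigr).
\end{equation}
Since $0<\Delta_s\le\pi$, the number in parentheses has positive
imaginary part and lies in the convex sector $0\le\arg\le\Delta_s$.
Thus $\alpha_s(r)\in[0,\Delta_s]$ is continuous in $r$. Exchanging $s$
and $\bar s$ reflects that number in the bisector of the sector, so
$\alpha_s(r)+\alpha_{\bar s}(r)=\Delta_s$, and $\alpha(r)$ is a
splitting. Call its angle sums $\sigma_t(r)$. Increasing
$\rho_{\bar s}$ with $\rho_s$ fixed adds a positive multiple of
$\ee^{i\Delta_s}$ in \eqref{angle}, which moves the argument towards
$\Delta_s$. Therefore
\begin{equation}
\label{mono}
\text{increasing $r_t$ does not decrease $\sigma_u(r)$ for any face
$u\ne t$.}
\end{equation}

The set
\[
K=\Bigl\{r\in[0,\infty)^F:\ \sum_t r_t\le1,\quad
r_t\bigl(\sigma_t(r)-\pi+\epsilon\bigr)\ge0\ \text{ for all }t\Bigr\}
\]
is compact and contains $0$. Choose $r\in K$ with $\sum_t r_t$ as large
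as possible. We claim that $\sum_t r_t=1$. If not, use \eqref{total} to
find a face $t$ with $\sigma_t(r)\ge\pi$, and increase $r_t$ slightly.
The constraint at $t$ still holds by continuity, and the constraints at
the other faces still hold by \eqref{mono}. So the new point lies in
$K$, a contradiction.

We now have a pair $(r,\alpha(r))$ for each $\epsilon>0$. These pairs
are bounded, so they converge along some sequence $\epsilon\to0$ to a
pair $(r,\alpha)$, where $r_t\ge0$, $\sum_t r_t=1$, and $\alpha$ is a
splitting. In the limit the constraints defining $K$ become
$r_t(\sigma_t-\pi)\ge0$, which is (a). Equation \eqref{angle}, written
as
\[
z_s+\epsilon\,\ee^{i\Delta_s/2}
=\bigl|z_s+\epsilon\,\ee^{i\Delta_s/2}\bigr|\,\ee^{i\alpha_s(r)},
\]
becomes (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $r$ and $\alpha$ from Lemma \ref{key}. By (b), the number
$\ee^{-i\alpha_s}z_s
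=\rho_s\ee^{-i\alpha_s}+\rho_{\bar s}\ee^{i\alpha_{\bar s}}$ is real,
so
\begin{equation}
\label{sines}
\rho_s\sin\alpha_s=\rho_{\bar s}\sin\alpha_{\bar s}
\qquad\text{for every interior side }s.
\end{equation}

\emph{No radius vanishes.} Let $Z=\{t:r_t=0\}$, a proper subset of $F$.
If $s\in B(Z)$, then $z_s=\rho_s>0$, so $\alpha_s=0$ by (b). Now
\eqref{count}, \eqref{total} and (a) give
\[
\sum_{e\in E(Z)}\Delta(e)=\sum_{t\in Z}\sigma_t
=\pi|F|-\sum_{t\notin Z}\sigma_t\le\pi|Z|.
\]
By Condition \ref{hall}, $Z$ is empty. So (a) applies to every face,
and \eqref{total} forces $\sigma_t=\pi$ for all $t$.

\emph{No angle vanishes.} Let $n_0$ and $n_\pi$ be the numbers of sides
with $\alpha_s=0$ and with $\alpha_s=\pi$. Suppose that $\alpha_s=0$.
Since $\Delta_s>0$, the side $s$ is interior and
$\alpha_{\bar s}=\Delta_s\in(0,\pi]$. As $\rho_{\bar s}>0$, equation
\eqref{sines} gives $\sin\alpha_{\bar s}=0$, so $\alpha_{\bar s}=\pi$.
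Hence $n_0\le n_\pi$. On the other hand, a face with an angle $\pi$ has
its other two angles equal to $0$, so $2n_\pi\le n_0$. It follows that
$n_0=0$.

\emph{The triangles fit together.} Each face $t$ now has three positive
angles with sum $\pi$. Realize it as the Euclidean triangle with
circumradius $r_t$ and with angle $\alpha_s$ opposite each side $s$.
Because $\alpha$ is a splitting, the resulting similarity structure has
dihedral angles $\Delta$, and because $\Delta\le\pi$, the triangulation
is Delaunay. By the law of sines, $\ell_s=2r_{t(s)}\sin\alpha_s$, so
\eqref{sines} says that $w_s\ell_s=w_{\bar s}\ell_{\bar s}$. By
Observation \ref{weights}, the holonomy is $H$.
\end{proof}

\subsection{A corollary and a remark}
The existence theorem of \cite{rvol}, which \cite{rivin} takes as an
input, is here a consequence.

\begin{corollary}
Suppose that $\Delta:E\to(0,\pi]$ has a splitting with all $\alpha_s>0$
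and all $\sigma_t=\pi$. Then, for every homomorphism
$H:\pi_1(S\setminus V)\to\mathbf{R}$, there is a similarity structure
with holonomy $H$ and dihedral angles $\Delta$.
\end{corollary}

\begin{proof}
Combine Lemma \ref{nec} with Theorem \ref{main}.
\end{proof}

\noindent\textit{Remark.}
The structure in Theorem \ref{main} is unique \cite{rvol}, and for
angles which are rational multiples of $\pi$ its existence can be
decided in polynomial time \cite{rivin}. These are separate results,
which we have neither used nor reproved.

\end{document}
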